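\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\def\eoe{\unskip\ \hglue0mm\hfill$\diamond$\smallskip\goodbreak}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\DD}{\operatorname{DD}}
\newcommand{\reach}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
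\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Flexibility of bundle gerbes]{Flexibility of bundle gerbes and twisted symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closures of the orbits of the diffeomorphism group on $S^1$-bundle gerbes with connective structure over a closed manifold, for the topology of uniform convergence of curvings. In dimension at least four, the orbit of every gerbe with non-zero 3-curvature is dense among the gerbes with the same Dixmier-Douady class. On an oriented 3-manifold, the total variation of the 3-curvature is the only further obstruction. As an application, we solve the existence and homotopy classification problem for twisted symplectic structures with any non-zero twist: if $H\neq 0$ is an exact 3-form on a closed connected manifold of dimension at least four, then the space of non-degenerate 2-forms $\omega$ with $d\omega=H$ has the weak homotopy type of the space of almost complex structures.
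\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $M$ be a closed connected manifold. A classical theorem of Moser \cite{Mo} says that two volume forms on $M$ with the same integral are related by a diffeomorphism, and that the same holds along a path of cohomologous symplectic forms. Closed 3-forms, which appear as curvatures of $S^1$-gerbes \cite{Br,Mu} and are the subject of 2-plectic geometry \cite{Ro}, admit no such theorem in general. They have local invariants, and in high dimensions even their pointwise linear type has moduli (see \cite{RW}, and \cite{BD} for cases in which the pullback equation can be solved).

The group $\Diff_0(M)$ of diffeomorphisms isotopic to the identity acts on isomorphism classes of bundle gerbes with connective structure. Krepski and Vaughan \cite{KV} describe the infinitesimal symmetries of such a gerbe by multiplicative vector fields, and identify the resulting Lie 2-algebra with the Poisson-Lie 2-algebra of its 3-curvature (\emph{cf}.\ \cite{Co,FRS}). Their work thus concerns the stabilizers of the action. The present paper concerns its orbits, and leads from there to an existence theorem for the 2-forms that trivialize gerbes.

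\bigskip

To describe the results, recall that two gerbes $\calG$ and $\calG'$ with connective structure and equal Dixmier-Douady classes differ by a 2-form: $\calG'\cong\calG\otimes\calI_\beta$, where $\calI_\beta$ is the trivial gerbe with curving $\beta$. We regard them as close if $\beta$ can be chosen uniformly small. Their holonomies around every closed surface then agree up to a small multiple of its area. How much of a connective structure can be seen in this topology, once diffeomorphisms are allowed?

In dimension at least four, almost nothing can. We show in Theorem \ref{t:dense} that if the 3-curvature $\chi$ of $\calG$ is not identically zero, then the orbit of $\calG$ is dense among \emph{all} gerbes with the same Dixmier-Douady class. Moser's theorem therefore holds approximately for all non-zero closed 3-forms, with no non-degeneracy hypothesis. If $\chi$ has dense support, the diffeomorphisms may be taken uniformly close to the identity (Theorem \ref{t:small}). On an oriented 3-manifold one invariant survives. By Theorem \ref{t:three}, the closure of the orbit consists of those gerbes in the same class whose 3-curvature $\chi'$ satisfies
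\[
\int_M|\chi'|\le\int_M|\chi|.
\]

Our main application concerns trivializations $\calI_\omega\cong\calG$ with $\omega$ non-degenerate. A non-degenerate 2-form satisfying
\[
d\omega=H
\]
is an \emph{$H$-twisted symplectic structure}, in the terminology of \v{S}evera and Weinstein \cite{SW}. The same equation is the first axiom for a quasi-Hamiltonian space \cite{AMM}, and trivializations of this kind prequantize such spaces \cite[Section 5]{KV}. In both settings the 3-form is given in advance. For $H=0$, one is asking for a symplectic structure. Gromov's $h$-principle \cite{Gr} answers this question on open manifolds. On closed manifolds there are cohomological obstructions, and there is further rigidity affecting both existence \cite{Ta} and uniqueness \cite{Mc}.

We show in Theorem \ref{t:hp} and Corollary \ref{c:twisted} that all of this disappears as soon as $H\ne0$. If $\dim M\ge4$ and $H$ is any non-zero exact 3-form, the inclusion
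\[
\{\omega\text{ non-degenerate},\ d\omega=H\}\ \hookrightarrow\ \{\omega\text{ non-degenerate}\}
\]
is a weak homotopy equivalence. It remains one if the periods of $\omega$ are also prescribed. The form $H$ may be arbitrarily small, and it may be supported in an arbitrarily small ball. In particular, $M$ carries an $H$-twisted symplectic structure if and only if it is almost complex. The theorem applies to every open invariant condition on $p$-forms with $1\le p\le\dim M-2$. It gives no information when $H=0$.

The closest earlier results that we know concern the other standard twisting of the symplectic condition, by a closed 1-form. Eliashberg and Murphy \cite[Theorem 1.8]{EM} construct conformal symplectic structures on closed almost complex manifolds with $b_1>0$, and Bertelson and Meigniez \cite[Theorem A]{BM} show that any non-exact Lee form can be prescribed. Those proofs rely on overtwisted contact structures. Ours is a convex integration argument, and its basic step is a version of the twist of Nash \cite{Na} (see also \cite{Gr}). Convex integration by diffeomorphisms has been applied to divergence-free vector fields on the 3-torus by Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP}, in order to construct steady Euler flows.

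The mechanism is the following. A shear changes the curving by an amount proportional to its \emph{displacement}, and the curvature by an amount proportional to its \emph{gradient}. Small oscillating shears therefore amplify chosen components of the curvature at almost no cost. One further shear, in phase with the others, converts the amplified curvature into a prescribed change of curving. Where the curvature vanishes, we first bring some in along thin slabs. All steps work in families and in every degree, which gives Theorem \ref{t:main}.

\subsection*{Organization of the paper}
In \textbf{Section \ref{s:prelim}}, we fix notation and recall the facts about gerbes that we need. In \textbf{Section \ref{s:approx}}, we prove the approximation theorem for families of forms (Theorem \ref{t:main}). In \textbf{Section \ref{s:orbits}}, we determine the orbit closures of gerbes (Theorems \ref{t:dense} and \ref{t:three}). In \textbf{Section \ref{s:app}}, we prove the $h$-principle (Theorem \ref{t:hp}) and apply it to twisted symplectic, twisted Poisson and quasi-Hamiltonian geometry. An averaging formula is verified in the Appendix.

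\section{Preliminaries and notation}\label{s:prelim}

All manifolds are smooth and without boundary. Throughout, $M$ is a connected manifold of dimension $n$ with a fixed Riemannian metric, and $\|\gamma\|$ denotes the supremum norm of a form $\gamma$. For compactly supported $\gamma$, set
\[
\|\gamma\|_*=\inf\{\|\gamma+d\alpha\| \,:\, \alpha\text{ compactly supported}\}.
\]
A \emph{chart} is an open subset of $M$ identified with $\RR^n$. In a chart, forms are regarded as functions with values in $\Lambda(\RR^n)^*$. We write $\TT=\RR/2\pi\ZZ$.

An \emph{isotopy} $f=(f_t)_{0\le t\le1}$ always starts at the identity. If $X_t$ is its generating vector field, put
\[
K_f(\gamma)=\int_0^1f_t^*(\iota_{X_t}\gamma)\,dt .
\]
Cartan's formula gives
\begin{equation}\label{e:cartan}
f_1^*\gamma-\gamma=dK_f(\gamma)+K_f(d\gamma).
\end{equation}

By a \emph{gerbe} we mean an $S^1$-bundle gerbe over $M$ with connective structure. Isomorphisms are required to respect connective structures, as in \cite[Section 3]{KV}. We write $\DD(\calG)\in H^3(M;\ZZ)$ for the Dixmier-Douady class. Isomorphism classes of gerbes correspond to differential characters of degree 3, and we use the following standard consequences (see \cite{Br,MS,BB}).

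First, $\DD(\calG)=\DD(\calG')$ if and only if $\calG'\cong\calG\otimes\calI_\beta$ for some $\beta\in\Omega^2(M)$. The form $\beta$ is unique up to closed forms with periods in $2\pi\ZZ$. If $\calG$ has 3-curvature $\chi$, then $\calG\otimes\calI_\beta$ has 3-curvature $\chi+d\beta$. Second, for every isotopy $f$ there is the homotopy formula
\begin{equation}\label{e:homotopy}
f_1^*\calG\cong\calG\otimes\calI_{K_f(\chi)}.
\end{equation}

For $M$ closed, we give the isomorphism classes with a fixed Dixmier-Douady class the metric
\[
\dist(\calG,\calG')=\inf\{\|\beta\|\,:\,\calG'\cong\calG\otimes\calI_\beta\}.
\]
The resulting topology does not depend on the Riemannian metric, and $\Diff_0(M)$ acts by homeomorphisms. By \eqref{e:homotopy}, flat gerbes are fixed points.

\section{Isotopies acting on curvings}\label{s:approx}

This section proves the approximation theorem on which the rest of the paper depends. We first show how to add a form divisible by $dz$, where $z$ is a coordinate function, under a hypothesis on the curvature along the level sets of $z$ (Propositions \ref{p:twist} and \ref{p:slabs}). We then remove the hypothesis (Theorem \ref{t:main}).

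\subsection{Families and shears}

Fix an integer $p$ with $1\le p\le n-2$ and a closed $(p+1)$-form $\chi$ on $M$. The case of gerbes is $p=2$. The manifold $M$ need not be compact.

Fix also a compact metric space $S$ and a closed subset $S_0\subset S$. In this section, forms, functions and isotopies are families indexed by $s\in S$, continuous in the $C^\infty$ topology. We usually suppress $s$, and norms include the supremum over $s$. A family is \emph{compactly supported} if its support is a compact subset of
\[
Y=(S\smallsetminus S_0)\times M .
\]
In particular, such a family is trivial for $s$ near $S_0$. For Section \ref{s:orbits}, it is enough to take $S$ to be a point and $S_0$ empty.

For a $p$-form $\beta$ and a compactly supported isotopy $f$, define
\[
H_\beta=\chi+d\beta,\qquad f\cdot\beta=\beta+K_f(H_\beta).
\]
By \eqref{e:cartan},
\begin{equation}\label{e:action}
H_{f\cdot\beta}=f_1^*H_\beta,\qquad
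f\cdot\beta-f\cdot\beta'=f_1^*(\beta-\beta')-dK_f(\beta-\beta').
\end{equation}
If $h$ is the isotopy $(f_t)$ followed by $(f_1\circ g_t)$, smoothly reparametrized, then $K_h(\gamma)=K_f(\gamma)+K_g(f_1^*\gamma)$. Hence $h\cdot\beta=g\cdot(f\cdot\beta)$.

\begin{definition}\label{d:reach}
Write $\beta\reach\beta'$ if $\beta'-\beta$ is compactly supported and, for every $\varepsilon>0$, there is a compactly supported isotopy $f$ with $\|f\cdot\beta-\beta'\|_*<\varepsilon$.
\end{definition}

\begin{lemma}\label{l:reach}
The relation $\reach$ is reflexive and transitive, and $\beta\reach f\cdot\beta$ for every compactly supported isotopy $f$. If $\beta\reach\beta_k$ and $\|\beta_k-\beta'\|_*\to0$, then $\beta\reach\beta'$.
\end{lemma}
\begin{proof}
Only transitivity needs comment. Suppose $\beta\reach\beta'\reach\beta''$, and choose $g$ with $\|g\cdot\beta'-\beta''\|_*<\varepsilon/2$. By \eqref{e:action},
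\[
\|g\cdot(f\cdot\beta)-g\cdot\beta'\|_*\le\|Dg_1\|^p\,\|f\cdot\beta-\beta'\|_* ,
\]
and the right side is less than $\varepsilon/2$ for a suitable $f$.
\end{proof}

The next formula is the source of the flexibility: it contains no derivative of $\tau$.

\begin{lemma}\label{l:shear}
In a chart, let $e$ be a constant vector and let $\tau$ be a compactly supported function with $\partial_e\tau>-1$. Then $f_t(x)=x+t\tau(x)e$ is an isotopy, and for every form $H$,
\[
K_f(H)(x)=\int_0^{\tau(x)}(\iota_eH)(x+re)\,dr .
\]
\end{lemma}
\begin{proof}
The map $f_t$ restricts to a diffeomorphism of each line parallel to $e$. We have $X_t(f_t(x))=\tau(x)e$ and $Df_t=1+t\,e\otimes d\tau$. Since $\iota_eH$ vanishes when $e$ is inserted, it follows that
\[
f_t^*(\iota_{X_t}H)(x)=\tau(x)\,(\iota_eH)(x+t\tau(x)e).
\]
Now integrate in $t$.
\end{proof}

We call this isotopy the \emph{shear by $\tau$ along $e$}.

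\subsection{Adding a form divisible by $dz$}

In this subsection, we work in a chart and let $z$ be one of its coordinates. Every form can be written uniquely as $H=H^\top+dz\wedge H'$, where $H^\top$ and $H'$ do not contain $dz$. Thus $H^\top$ records the restrictions of $H$ to the hyperplanes $z=\mathrm{const}$. Note that
\begin{equation}\label{e:top}
H_{\beta+dz\wedge\eta}^\top=H_\beta^\top .
\end{equation}
Each estimate below takes place in a fixed compact subset of the chart, where the Euclidean and Riemannian norms are comparable.

\begin{proposition}\label{p:twist}
Let $\eta$ be a $(p-1)$-form compactly supported in the chart. If $H_\beta^\top$ is non-zero at every point of $\supp\eta$, then $\beta\reach\beta+dz\wedge\eta$.
\end{proposition}
\begin{proof}
Write $H=H_\beta$ and $e_1=\partial/\partial z$. A basis $e_2,\dots,e_n$ of $\ker dz$ determines linear coordinates $z_1=z,z_2,\dots,z_n$ dual to $e_1,\dots,e_n$. Since $n\ge p+2$, it also determines a function and a $p$-form
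\[
h=H(e_{p+2},e_2,\dots,e_{p+1}),\qquad \zeta=dz_1\wedge\dots\wedge dz_p .
\]
At a point where $H^\top\neq0$, the bases with $h\ne0$ are dense among all bases, so the corresponding forms $\zeta$ span $dz\wedge\Lambda^{p-1}(\RR^n)^*$. By a partition of unity, $dz\wedge\eta$ is therefore a finite sum of terms $\rho\,\zeta$, where $\rho$ is compactly supported and $h\ne0$ on $\supp\rho$. By \eqref{e:top}, adding one term does not change the functions $h$ belonging to the others. By Lemma \ref{l:reach}, it suffices to treat a single term $\rho\,\zeta$.

We use two large parameters, choosing $A$ first and then $\lambda$. Constants in $O(\,\cdot\,)$ are independent of both, while those in $O_A(\,\cdot\,)$ may depend on $A$. Put $c_j=\cos(\lambda z_j)$ and $c=c_1\cdots c_p$.

We first amplify the curvature. Let $\kappa$ be a compactly supported function equal to $1$ on $\supp\rho$, and set
\[
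g_t(x)=x+\frac{tA}{\lambda}\,\kappa(x)\sum_{j=1}^p\sin(\lambda z_j)\,e_{j+1},
\qquad N=\sum_{j=1}^pc_j\,e_{j+1}\otimes dz_j .
\]
Then $Dg_t=1+tA\kappa N+O_A(\lambda^{-1})$, and $N$ is nilpotent. For large $\lambda$, the map $g_t$ is thus a proper local diffeomorphism of $\RR^n$, hence a diffeomorphism. Its velocity is $O_A(\lambda^{-1})$ and its derivative is $O_A(1)$. Consequently
\begin{equation}\label{e:amp}
K_g(H)=O_A(\lambda^{-1}),\qquad g_1^*H=(1+A\kappa N)^*H+O_A(\lambda^{-1}),
\end{equation}
where $(1+A\kappa N)^*$ denotes the pointwise action of a linear map on forms.

Let $e=e_{p+2}$. Since $Ne=0$, we have $\iota_e(1+A\kappa N)^*H=(1+A\kappa N)^*\iota_eH$. This is a polynomial in $A$ of degree at most $p$, and its coefficient of $A^p$ is $\kappa^pN^*\iota_eH=\kappa^ph\,c\,\zeta$. Therefore
\begin{equation}\label{e:lead}
\iota_e\,g_1^*H=A^p\kappa^ph\,c\,\zeta+O(A^{p-1})+O_A(\lambda^{-1}).
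\end{equation}

Now let $f$ be the shear along $e$ by
\[
\tau=2^pA^{-p}\,(\rho/h)\,c .
\]
The function $c$ is constant in the direction $e$, so $\partial_e\tau=O(A^{-p})$, and Lemma \ref{l:shear} applies for large $A$. Along the segment from $x$ to $x+\tau(x)e$, the function $A^p\kappa^ph$ varies by $O(1)$. Hence \eqref{e:lead} gives
\[
K_f(g_1^*H)=2^pc^2\rho\,\zeta+O(A^{-1})+O_A(\lambda^{-1}).
\]
The mean of $2^p\prod_j\cos^2\theta_j$ over $\TT^p$ is $1$. So $\|2^pc^2\rho\,\zeta-\rho\,\zeta\|_*=O(\lambda^{-1})$ by Proposition \ref{p:average}. Since $f\cdot(g\cdot\beta)=\beta+K_g(H)+K_f(g_1^*H)$, we conclude from \eqref{e:amp} that
\[
\|f\cdot(g\cdot\beta)-\beta-\rho\,\zeta\|_*=O(A^{-1})+O_A(\lambda^{-1}),
\]
which can be made arbitrarily small.
\end{proof}

Next we show that one point of non-vanishing in each hyperplane is enough.

\begin{proposition}\label{p:slabs}
Let $\eta$ be a $(p-1)$-form compactly supported in the chart. Suppose that, for each $(s,x)\in\supp\eta$, the form $H_{\beta_s}^\top$ is not identically zero on the hyperplane $z=z(x)$. Then $\beta\reach\beta+dz\wedge\eta$.
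\end{proposition}
\begin{proof}
Write $H=H_\beta$. By compactness, there is a bounded open ball $Q\subset\RR^n$ such that, for each $(s,x)\in\supp\eta$, it contains $x$ and also a point of the same hyperplane at which $H_s^\top\ne0$. Fix $\varepsilon>0$. Below, $C$ denotes constants depending only on $Q$, the metric, and a bound for $H$ on $S\times Q$.

Let $(s_0,x_0)\in\supp\eta$. We claim that there are a unit vector $e\in\ker dz$, an open set $U\subset(S\smallsetminus S_0)\times Q$, and a function $\tau$ compactly supported in $U$, such that
\begin{equation}\label{e:excursion}
\partial_e\tau>-1,\qquad |H^\top|<\varepsilon\ \text{ on }U,\qquad H_{s_0}^\top\big(x_0+\tau(s_0,x_0)e\big)\ne0 .
\end{equation}
If $H_{s_0}^\top(x_0)\ne0$, take $U=\emptyset$ and $\tau=0$. Otherwise, move from $x_0$ along a segment in its hyperplane towards a point of $Q$ where $H_{s_0}^\top\neq0$. Stop at the first point $y$ at which $|H_{s_0}^\top|$ reaches a suitable positive value less than $\varepsilon$. Let $e$ be the direction of the segment, and let $U$ be a thin product neighbourhood of $\{s_0\}\times[x_0,y]$. The flow of a cut-off of $e$ carries $x_0$ to $y$ by a diffeomorphism $x\mapsto x+\tau(x)e$. Multiplying $\tau$ by a cut-off function in $s$ proves the claim.

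The last condition in \eqref{e:excursion} is open. We thus obtain finitely many triples $(e_j,U_j,\tau_j)$, and open sets $V_j$ covering $\supp\eta$, with
\begin{equation}\label{e:Vj}
H_s^\top\big(x+\tau_j(s,x)e_j\big)\ne0\qquad\text{for }(s,x)\in V_j .
\end{equation}

We perform these shears on disjoint families of slabs. Choose disjoint closed arcs $I_j\subset\TT$ of total length less than $\varepsilon$. Choose functions $b_j:\TT\to[0,1]$ supported in $I_j$ and equal to $1$ on smaller arcs $J_j$. Put
\[
f_t(x)=x+t\sum_jb_j(\lambda z)\,\tau_j(x)\,e_j .
\]
Since $dz(e_j)=0$, each summand defines a shear preserving $z$, and these shears have disjoint supports. So $f$ is an isotopy. By Lemma \ref{l:shear}, $K_f(H)(x)=k(x,\lambda z)$, where
\[
k(x,\theta)=\sum_j\int_0^{b_j(\theta)\tau_j(x)}(\iota_{e_j}H)(x+re_j)\,dr .
\]
For each $\theta$, at most one term of this sum is non-zero. Write $k=k^\top+dz\wedge k'$. The $j$-th shear is supported in $U_j$, so its trajectories stay in $U_j$, and \eqref{e:excursion} gives $|k^\top|\le C\varepsilon$. Also $|k'|\le C$, and $k'$ vanishes for $\theta\notin\bigcup I_j$, so the mean of $k'$ over $\TT$ is at most $C\varepsilon$ in norm. By Proposition \ref{p:average},
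\begin{equation}\label{e:cost}
\limsup_{\lambda\to\infty}\|f\cdot\beta-\beta\|_*\le C\varepsilon .
\end{equation}

Let $(\psi_j)$ be a partition of unity on $\supp\eta$ subordinate to $(V_j)$. Let $a_j:\TT\to\RR$ be supported in $J_j$ and have mean $1$. Set
\[
\eta_\lambda=\sum_ja_j(\lambda z)\,\psi_j\,\eta .
\]
By Proposition \ref{p:average} again, $\|dz\wedge(\eta_\lambda-\eta)\|_*\to0$ as $\lambda\to\infty$.

If $(s,x)\in\supp\eta_\lambda$, then for some $j$ we have $(s,x)\in V_j$ and $f_1(x)=x+\tau_j(x)e_j$. The map $f_1$ restricts to a diffeomorphism of each hyperplane, so \eqref{e:Vj} shows that $H_{f\cdot\beta}^\top=(f_1^*H)^\top$ is non-zero at $(s,x)$. Proposition \ref{p:twist} now gives
\[
\beta\reach f\cdot\beta\reach f\cdot\beta+dz\wedge\eta_\lambda .
\]
By \eqref{e:cost}, for large $\lambda$ the last form is within $(C+1)\varepsilon$ of $\beta+dz\wedge\eta$ in $\|\cdot\|_*$. Since $\varepsilon$ was arbitrary, Lemma \ref{l:reach} completes the proof.
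\end{proof}

\subsection{The approximation theorem}

Call a family $\beta$ \emph{non-flat} if, for every $s\in S$, the form $H_{\beta_s}$ is not identically zero. The next lemma rests on the fact that non-vanishing of curvature can be detected by Stokes' theorem, and so persists under uniformly small changes of $\beta$.

\begin{lemma}\label{l:local}
Let $\beta$ be non-flat and let $Z\subset Y$ be compact. There is $\delta>0$ such that $\beta_1\reach\beta_2$ whenever $\|\beta_1-\beta\|<\delta$, $\|\beta_2-\beta\|<\delta$ and $\supp(\beta_2-\beta_1)\subset Z$.
\end{lemma}
\begin{proof}
Let $(s_0,x_0)\in Z$ and $H=H_{\beta_{s_0}}$. Choose distinct points $q_1,\dots,q_n$, different from $x_0$, at which $H\ne0$. Since $p+1\le n-1$, there are hyperplanes $\Pi_i\subset T_{q_i}M$ on which $H$ restricts non-trivially. The diffeomorphisms of the connected manifold $M$ that fix $x_0$ act transitively on such configurations of points and tangent hyperplanes. So there is a chart centred at $x_0$ whose $i$-th coordinate hyperplane passes through $q_i$ and is tangent there to $\Pi_i$, for every $i$. That hyperplane then contains an oriented $(p+1)$-disc $\Delta_i$ with $\int_{\Delta_i}H\neq0$.

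For any family $\tilde\beta$ and any translate $\Delta_i+x$, we have
\[
\int_{\Delta_i+x}H_{\tilde\beta_s}=\int_{\Delta_i+x}H_{\beta_s}+\int_{\partial(\Delta_i+x)}(\tilde\beta_s-\beta_s).
\]
Hence there are a neighbourhood $V\subset Y$ of $(s_0,x_0)$ and a number $\delta_0>0$ such that these integrals are non-zero whenever $(s,x)\in V$ and $\|\tilde\beta-\beta\|<\delta_0$. For such $\tilde\beta$, Proposition \ref{p:slabs} gives
\begin{equation}\label{e:piece}
\tilde\beta\reach\tilde\beta+dx^i\wedge\eta
\end{equation}
for each coordinate $x^i$ and each $\eta$ compactly supported in $V$.

Cover $Z$ by finitely many such sets $V$, take the least $\delta_0$, and fix a partition of unity. Every $p$-form $\gamma$ supported in $Z$ is then a finite sum of terms $\gamma_l$ of the kind appearing in \eqref{e:piece}, with $\sum_l\|\gamma_l\|\le m\|\gamma\|$ for a constant $m$ independent of $\gamma$. Take $\delta=\delta_0/(1+2m)$ and $\gamma=\beta_2-\beta_1$. All partial sums $\beta_1+\gamma_1+\dots+\gamma_l$ lie within $\delta_0$ of $\beta$, so \eqref{e:piece} applies at each step.
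\end{proof}

\begin{theorem}\label{t:main}
Let $M$ be connected and $1\le p\le n-2$. If $\beta$ is non-flat and $\beta'-\beta$ is compactly supported, then $\beta\reach\beta'$.
\end{theorem}
\begin{proof}
Suppose first that $\gamma$ is compactly supported and that $\beta+t\gamma$ is non-flat for all $t\in[0,1]$. By Lemma \ref{l:local}, each $t$ has a neighbourhood in which any two members of this path are related by $\reach$. Hence $\beta\reach\beta+\gamma$.

In general, we make a small detour to stay non-flat. Choose a continuous function $u:S\to[0,1]$, compactly supported in $S\smallsetminus S_0$, that equals $1$ whenever $\beta'_s\ne\beta_s$. Choose $p$-forms $\gamma_k$ on $M$, supported in a fixed compact set, with $\|\gamma_k\|\to0$ and $\|d\gamma_k\|\to\infty$. For instance, one may cut off $k^{-1/2}\sin(kx^{p+1})\,dx^1\wedge\dots\wedge dx^p$ in a chart. Consider the two paths
\[
\beta+t\,u\gamma_k\qquad\text{and}\qquad\beta+u\gamma_k+t(\beta'-\beta),\qquad 0\le t\le1 .
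\]

Since $S$ is compact, there are finitely many $(p+1)$-discs and a number $a>0$ such that each $H_{\beta_s}$ has integral at least $a$ in absolute value over one of them. By Stokes' theorem, the first path is non-flat for large $k$.

The second path is constant in $t$ when $u(s)<1$. When $u(s)=1$, its curvature is non-zero for large $k$, because $\|d\gamma_k\|\to\infty$ while the remaining terms stay bounded on the supports of the $\gamma_k$. So the second path is also non-flat.

Thus $\beta\reach\beta'+u\gamma_k$ for all large $k$, and Lemma \ref{l:reach} gives $\beta\reach\beta'$.
\end{proof}

\section{Orbits of bundle gerbes}\label{s:orbits}

In this section, $M$ is closed, and we determine the closure of the $\Diff_0(M)$-orbit of a gerbe $\calG$ with 3-curvature $\chi$. If $\chi=0$, the orbit is a point. Otherwise, the answer depends on whether $n\ge4$ or $n=3$.

\subsection{Dimension at least four}

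\begin{theorem}\label{t:dense}
Suppose $n\ge4$ and $\chi\ne0$. For every gerbe $\calG'$ with $\DD(\calG')=\DD(\calG)$ and every $\varepsilon>0$, there is $\varphi\in\Diff_0(M)$ with $\dist(\varphi^*\calG,\calG')<\varepsilon$.
\end{theorem}
\begin{proof}
Write $\calG'\cong\calG\otimes\calI_{\beta'}$. Theorem \ref{t:main}, with $p=2$ and $\beta=0$, gives an isotopy $f$ with $\|K_f(\chi)-\beta'\|_*<\varepsilon$. By \eqref{e:homotopy}, we may take $\varphi=f_1$.
\end{proof}

In particular, every continuous $\Diff_0(M)$-invariant function of gerbes factors through the Dixmier-Douady class. The same proof applies to differential characters of any degree between $2$ and $n-1$.

\begin{theorem}\label{t:small}
In Theorem \ref{t:dense}, suppose that $\chi$ is non-zero on a dense set. Then $\varphi$ may also be chosen to move each point by less than $\varepsilon$.
\end{theorem}
\begin{proof}
Cover $M$ by open sets $U_0,\dots,U_n$, each a finite disjoint union of connected open sets of diameter less than $\varepsilon/(n+1)$. (Use the open stars in the barycentric subdivision of a fine triangulation.) Write $\beta'=\sum\gamma_i$ with $\gamma_i$ compactly supported in $U_i$.

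Set $\beta_0=0$, and suppose that $\beta_i$ has been obtained from $\beta_0$ by an isotopy. Then $H_{\beta_i}$ is a pullback of $\chi$ by a diffeomorphism, so it is not identically zero on any component of $U_i$. Applying Theorem \ref{t:main} to each component gives an isotopy $f^i$ supported in $U_i$ with
\[
\|f^i\cdot\beta_i-\beta_i-\gamma_i\|_*<\varepsilon/(n+1).
\]
Put $\beta_{i+1}=f^i\cdot\beta_i$. Then $\|\beta_{n+1}-\beta'\|_*<\varepsilon$, and the composite isotopy moves each point by less than $\varepsilon$.
\end{proof}

\begin{remark}
Suppose that $(M,\chi)$ is 2-plectic with $n\geq 4$, and let $\psi$ be any diffeomorphism preserving $\DD(\calG)$. Applying Theorem \ref{t:small} to $\psi^*\calG$ and $\calG$ shows that $\psi$ is a uniform limit of diffeomorphisms $\psi_k$ with $\dist(\psi_k^*\calG,\calG)\to0$. Thus approximate symmetries are always abundant, however small the Lie 2-algebra of exact infinitesimal symmetries of \cite{KV} may be.
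\eoe\end{remark}

\subsection{Dimension three}

Now let $M$ be an oriented 3-manifold. Theorem \ref{t:main} no longer applies, and we argue by rearranging the curvature.

We use the following consequence of Hodge theory. Suppose that the forms $d\gamma_k$ are uniformly bounded and tend to zero weakly. Then the coexact part of $\gamma_k$ is bounded in $W^{1,q}$ for all $q<\infty$ and tends to zero weakly, so it tends to zero uniformly. Therefore
\begin{equation}\label{e:hodge}
\|\gamma_k-h_k\|\to0\quad\text{for suitable closed forms }h_k .
\end{equation}
If $\gamma_k$ also tends to zero weakly, then so does its harmonic part, and $\|\gamma_k\|_*\to0$.

\begin{lemma}\label{l:flat}
If $\chi\ne0$ and $h\in\Omega^2(M)$ is closed, then $\calG\otimes\calI_h$ lies in the closure of the orbit of $\calG$.
\end{lemma}
\begin{proof}
Orbit closures are invariant, and $\calG\otimes\calI_h$ again has 3-curvature $\chi$. So we may assume that $[h]$ is a real multiple of the Poincar\'e dual of an embedded loop. Choose the loop to pass through a point where $\chi\neq0$.

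In tubular coordinates $(\theta,y)\in\TT\times D^2$, write $\chi=v(\theta,y)\,d\theta\wedge dy_1\wedge dy_2$, and let $\bar v(y)$ be the mean of $v$ over $\theta$. We can arrange that $\bar v(0)\ne0$, by rescaling $y$ by a function of $\theta$ that is large on a short arc where $\chi\neq 0$.

For a compactly supported function $\tau(y)$, consider the isotopy $f_t(\theta,y)=(\theta+t\tau(y),y)$. As in Lemma \ref{l:shear},
\[
K_f(\chi)=\Big(\int_0^{\tau(y)}v(\theta+r,y)\,dr\Big)dy_1\wedge dy_2=\tau\bar v\,dy_1\wedge dy_2+R .
\]
Here $R$ and $dR=(v(\theta+\tau,y)-v(\theta,y))\,d\theta\wedge dy_1\wedge dy_2$ are bounded independently of $\tau$, and they vanish off $\TT\times\supp\tau$. Let the support of $\tau$ shrink to $0$, choosing $\int\tau\bar v$ so that the closed form $\tau\bar v\,dy_1\wedge dy_2$ is always cohomologous to $h$. Then $\|K_f(\chi)-h\|_*=\|R\|_*\to0$, and \eqref{e:homotopy} gives the result.
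\end{proof}

\begin{theorem}\label{t:three}
Let $M$ be an oriented 3-manifold and suppose $\chi\ne0$. A gerbe $\calG'$ with 3-curvature $\chi'$ lies in the closure of the orbit of $\calG$ if and only if
\[
\DD(\calG')=\DD(\calG)\qquad\text{and}\qquad\int_M|\chi'|\le\int_M|\chi| .
\]
\end{theorem}
\begin{proof}
The conditions are necessary, since total variation is invariant under diffeomorphisms and is weakly lower semicontinuous.

Conversely, assume that they hold. It suffices to find $\varphi_k\in\Diff_0(M)$ such that the forms $\varphi_k^*\chi$ are uniformly bounded and tend weakly to $\chi'$. Indeed, write $\varphi_k^*\calG\cong\calG'\otimes\calI_{\gamma_k}$ and choose $h_k$ as in \eqref{e:hodge}. By Lemma \ref{l:flat}, the gerbes $\calG'\otimes\calI_{\gamma_k-h_k}$ lie in the orbit closure, and they converge to $\calG'$.

Choose a continuous 3-form $\nu\ge|\chi'|$ with $\int\nu=\int|\chi|$. Choose smooth volume forms $\mu_k\ge|\chi|$ and $\nu_k$, with $\int\mu_k=\int\nu_k$, that converge uniformly to $|\chi|$ and $\nu$, respectively. Let $P=\{\chi>0\}$. Since $0\le\frac12(\nu+\chi')\le\nu$, by dividing $M$ into small cells we can find open sets $P_k$ with
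\[
1_{P_k}\nu_k\to\tfrac12(\nu+\chi')\quad\text{weakly}.
\]
As $\int\chi'=\int\chi$, the volumes $\nu_k(P_k)$ and $\mu_k(P)$ have the same limit.

Fill $P_k$ and $P$, up to a volume tending to zero, by equal numbers of disjoint closed cubes. Take all these cubes congruent, in charts that are volume-preserving for $\nu_k$ and $\mu_k$, respectively. By the disc theorem, some element of $\Diff_0(M)$ carries the first family of cubes onto the second and pulls $\mu_k$ back to $\nu_k$ near them. Correcting it by Moser's theorem on the connected complement of the cubes, we obtain $\varphi_k\in\Diff_0(M)$ with
\[
\varphi_k^*\mu_k=\nu_k,\qquad \nu_k\big(P_k\,\triangle\,\varphi_k^{-1}(P)\big)\to0 .
\]
Then $|\varphi_k^*\chi|\le\nu_k$, so these forms are uniformly bounded. Moreover, $\chi-(2\cdot1_P-1)\mu_k\to0$ in $L^1$. It follows that $\varphi_k^*\chi-(2\cdot1_{P_k}-1)\nu_k\to0$ in $L^1$, and therefore $\varphi_k^*\chi\to\chi'$ weakly.
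\end{proof}

\begin{example}
For the basic gerbe on $SU(2)$, the orbit closure consists of the gerbes in its class with non-negative 3-curvature. In particular, the bound $p\le n-2$ in Theorem \ref{t:main} cannot be relaxed. For the basic gerbe on a compact, simple, simply connected Lie group of higher rank, the orbit is dense in its class.
\eoe\end{example}

\section{Applications to twisted symplectic and quasi-Hamiltonian geometry}\label{s:app}

In this section, we turn approximate solutions into exact ones. The point is that an open invariant condition on $\omega$ is unaffected both by a small error and by a diffeomorphism. Throughout, $M$ is closed, and we apply Section \ref{s:approx} with $\chi=0$. By \eqref{e:cartan}, $f\cdot\beta$ then differs from $f_1^*\beta$ by the differential of a compactly supported family.

\subsection{An $h$-principle for forms with prescribed differential}

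Let $\calR\subset\Lambda^pT^*M$ be an open subset invariant under $\Diff_0(M)$. Let $\Omega_\calR$ be the space of smooth $p$-forms with values in $\calR$, with the $C^\infty$ topology.

\begin{theorem}\label{t:hp}
Let $1\le p\le n-2$, and let $\omega_0\in\Omega^p(M)$ satisfy $d\omega_0\ne0$. Let $\calA$ be either of the affine spaces
\[
\{\omega\in\Omega^p(M)\,:\,d\omega=d\omega_0\}\qquad\text{or}\qquad\omega_0+d\Omega^{p-1}(M).
\]
Then the inclusion $\Omega_\calR\cap\calA\hookrightarrow\Omega_\calR$ is a weak homotopy equivalence.
\end{theorem}
\begin{proof}
Let $S$ be the closed unit ball in $\RR^k$, $k\ge0$, and let $S_0=\partial S$. Let $(\omega_s)_{s\in S}$ be a family in $\Omega_\calR$ with $\omega_s\in\calA$ for $s\in S_0$. We must deform it into $\Omega_\calR\cap\calA$, relative to $S_0$. After a radial reparametrization, we may assume that $\omega_s\in\calA$ for $|s|\ge\frac12$.

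Choose a continuous function $u$ on $S$ that equals $0$ for $|s|\le\frac12$ and $1$ for $|s|\ge\frac34$. Put
\[
\beta_s=u(s)\,\omega_s+(1-u(s))\,\omega_0 ,
\]
where $\omega_0$ is the fixed form in the statement. Then $\beta_s\in\calA$ for all $s$, so $\beta$ is non-flat. Also, $\omega-\beta$ is compactly supported in the sense of Section \ref{s:approx}.

By compactness, there is $\varepsilon>0$ such that every family within $\varepsilon$ of $\omega$ takes values in $\calR$. Theorem \ref{t:main} provides a family of isotopies $f$ and a family of forms $\alpha$, both trivial for $s\in S_0$, such that
\[
\tilde\omega=f_1^*\beta+d\alpha\qquad\text{satisfies}\qquad\|\tilde\omega-\omega\|<\varepsilon .
\]
Deform $\omega$ linearly to $\tilde\omega$, and then continue along $(f_t^{-1})^*\tilde\omega$. Both deformations stay in $\Omega_\calR$ and are constant for $s\in S_0$. They end at
\[
(f_1^{-1})^*\tilde\omega=\beta+d\big((f_1^{-1})^*\alpha\big),
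\]
which lies in $\calA$.
\end{proof}

Non-degenerate 2-forms and almost complex structures form homotopy equivalent spaces. Taking $p=2$ therefore gives the following.

\begin{corollary}\label{c:twisted}
Let $n\ge4$, and let $H$ be a non-zero exact 3-form on $M$. The space of $H$-twisted symplectic structures on $M$ is weakly homotopy equivalent to the space of almost complex structures. The same is true of the space of non-degenerate forms $\omega$ in any one coset $\omega_0+d\Omega^1(M)$ with $d\omega_0=H$.

In particular, let $\calG$ be a gerbe with $\DD(\calG)=0$ and non-zero 3-curvature. Then every homotopy class of non-degenerate 2-forms contains an $\omega$ with $\calI_\omega\cong\calG$.
\end{corollary}

\begin{example}
The manifolds $S^6$ and $\#3\,\mathbb{CP}^2$ are almost complex. The first is not symplectic for cohomological reasons, and the second is not symplectic by a theorem of Taubes \cite{Ta}. On either manifold, every non-zero closed 3-form is the differential of a non-degenerate 2-form.
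\eoe\end{example}

\begin{example}
McDuff \cite{Mc} found cohomologous symplectic forms $\omega$ and $\omega'$ on a closed 6-manifold that are joined by a path of symplectic forms, but by no such path in a fixed cohomology class. Let $B$ be any sufficiently small 2-form with $dB\ne0$. Corollary \ref{c:twisted} shows that $\omega+B$ and $\omega'+B$ are joined by a path of non-degenerate forms with constant differential and constant periods.
\eoe\end{example}

\begin{example}
A closed spin 7-manifold carries positive 3-forms, that is, $G_2$-structures. Theorem \ref{t:hp} with $p=3$ shows that every non-zero exact 4-form on it is the differential of a positive 3-form, in any given homotopy class.
\eoe\end{example}

\subsection{Twisted Poisson and quasi-Hamiltonian analogues}

Up to a sign convention, an $H$-twisted Poisson structure of constant rank is a foliation together with a leafwise non-degenerate 2-form whose leafwise differential is the restriction of $H$ \cite{SW}.

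\begin{corollary}
Let $n\ge4$, let $H$ be a non-zero exact 3-form, and let $\calF$ be a foliation of $M$ that admits a leafwise non-degenerate 2-form. Then some foliation isotopic to $\calF$ underlies an $H$-twisted Poisson structure.
\end{corollary}
\begin{proof}
Extend the leafwise form to a 2-form $\omega'$ on $M$, and write $H=d\omega_0$. Theorem \ref{t:main} gives $f$ and $\alpha$ such that $f_1^*\omega_0+d\alpha$ is close to $\omega'$, and hence is non-degenerate along $\calF$. Then $\omega_0+d((f_1^{-1})^*\alpha)$ has differential $H$ and is non-degenerate along $f_1(\calF)$.
\end{proof}

Finally, let $G$ be a compact simple Lie group, and let $\calG$ be a gerbe over $G$ whose 3-curvature is the Cartan 3-form $\eta$. A quasi-Hamiltonian $G$-space $(M,\omega,\Phi)$ satisfies three axioms \cite{AMM}: the equation $d\omega+\Phi^*\eta=0$, a moment map condition, and the condition $\ker\omega\cap\ker d\Phi=0$. A non-equivariant prequantization is an isomorphism $\calI_{-\omega}\cong\Phi^*\calG$ \cite[Section 5]{KV}.

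\begin{corollary}\label{c:qham}
Let $M$ be almost complex, with $n\ge4$. Let $\Phi:M\to G$ be any smooth map with $\Phi^*\DD(\calG)=0$ and $\Phi^*\eta\ne0$. Then there is a non-degenerate 2-form $\omega$ with $\calI_{-\omega}\cong\Phi^*\calG$. In particular, $d\omega+\Phi^*\eta=0$.
\end{corollary}
\begin{proof}
Write $\Phi^*\calG\cong\calI_{-\omega_0}$, and apply Corollary \ref{c:twisted} to the coset $\omega_0+d\Omega^1(M)$.
\end{proof}

\begin{remark}
No group action appears in Corollary \ref{c:qham}. It shows that, when $\Phi^*\eta\neq0$, the first and third axioms and the prequantization condition can be met together under purely topological hypotheses. Any further obstruction to a quasi-Hamiltonian structure on such an $M$ must come from the group action and the moment map condition.
\eoe\end{remark}

\appendix

\section{An averaging formula used in Section \ref{s:approx}}

We verify the estimate used in the proofs of Propositions \ref{p:twist} and \ref{p:slabs}. The conventions on families are those of Section \ref{s:approx}.

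\begin{proposition}\label{p:average}
Let $z_1,\dots,z_k$ be independent linear functions in a chart. Let $a(x,\theta)$ be a compactly supported form in $x$ that depends smoothly on $\theta\in\TT^k$, and let $\bar a(x)$ be its mean over $\theta$. Then, as $\lambda\to\infty$,
\[
\big\|dz_1\wedge\dots\wedge dz_k\wedge\big(a(x,\lambda z_1,\dots,\lambda z_k)-\bar a(x)\big)\big\|_*=O(\lambda^{-1}).
\]
\end{proposition}
\begin{proof}
Let $a_j$ be the mean of $a$ over $\theta_1,\dots,\theta_j$, so that $a_0=a$ and $a_k=\bar a$. The forms $G_j=\int_0^{\theta_j}(a_{j-1}-a_j)\,d\theta_j$ are periodic, and $\sum_j\partial_{\theta_j}G_j=a-\bar a$. Set
\[
\alpha=\frac1\lambda\sum_{j=1}^k(-1)^{j-1}\,dz_1\wedge\dots\wedge\widehat{dz_j}\wedge\dots\wedge dz_k\wedge G_j(x,\lambda z_1,\dots,\lambda z_k).
\]
When the $j$-th term is differentiated, the derivatives in $\theta_i$ with $i\ne j$ drop out, because $dz_i$ is already present. The derivatives in $x$ contribute $O(\lambda^{-1})$. Hence
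\[
d\alpha=dz_1\wedge\dots\wedge dz_k\wedge\big(a(x,\lambda z_1,\dots,\lambda z_k)-\bar a(x)\big)+O(\lambda^{-1}),
\]
and $\alpha$ is compactly supported.
\end{proof}

\end{document}
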